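\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\mathcal O}
\newcommand{\Mtil}{\widetilde M}
\newcommand{\Etil}{\widetilde E}
\newcommand{\Ztil}{\widetilde Z}
\newcommand{\Psitil}{\widetilde\Psi}
\newcommand{\Uhat}{\widehat U}
\DeclareMathOperator{\vol}{vol}
\begin{document}

\title[Square roots and weak Lefschetz theorems]
{Square roots, Poincar\'e series, and\\ weak Lefschetz theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the weak Lefschetz theorem of Napier and
Ramachandran. Their proof rests on $L^2$ estimates for $\bar\partial$ and on
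resolution of singularities; the present one uses neither. By repeatedly
extracting square roots, the universal covering of a small Zariski open
subset of $\C^n$ is realized as a domain in $\C^n$. The Poincar\'e series of
one explicit function on this domain then separate the sheets of every
covering and have polynomial growth. The deepest analytic fact required is
Montel's theorem on functions omitting two values.
\end{abstract}

\maketitle

\section{Introduction}

In [No], Nori proved that if a compact connected divisor with ample normal
bundle has a neighborhood spread over a smooth projective variety $X$ of
dimension at least~$2$, then the fundamental group of the neighborhood has
image of finite index in $\pi_1(X)$, and that this persists over every
Zariski open subset of~$X$. Napier and Ramachandran [NR] removed the
restriction to divisors, and replaced ampleness by a finiteness condition.
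To state their result, we write $\Uhat$ for the formal completion of a
complex space $U$ along an analytic subspace $Y$ with ideal sheaf
$\mathcal I_Y$, and we put
$\widehat{\mathcal F}=\varprojlim\mathcal F/\mathcal I_Y^k\mathcal F$ for an
analytic sheaf $\mathcal F$ on~$U$.

\begin{thm}[{Napier--Ramachandran [NR, Theorem 0.1]}]\label{main}
Let $U$ be a connected complex manifold, let $X$ be a connected smooth
projective variety of dimension $n\geq2$, let $\Phi:U\to X$ be a holomorphic
map, and let $Y$ be a nonempty connected compact analytic subspace of~$U$.
Assume that
\begin{enumerate}
\item[(i)] $\Phi$ is a submersion at some point, and
\item[(ii)] $\dim H^0(\Uhat,\widehat{\mathcal L})<\infty$ for every locally
free analytic sheaf $\mathcal L$ on $U$.
\end{enumerate}
If $Z$ is any nonempty Zariski open subset of $X$, then the homomorphism
$\pi_1(\Phi^{-1}(Z))\to\pi_1(Z)$ has image of finite index.
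\end{thm}

Nori's argument, like its simplifications by Campana and Koll\'ar, moves a
multiple of $Y$ in a family, and this can be impossible in higher codimension
(see the introduction of [NR]). Napier and Ramachandran pass instead to the
covering of $Z$ defined by the image group, and bound its degree by
constructing many sections of a fixed line bundle on it. They obtain the
sections from Demailly's $L^2$ existence theorem for singular weights on
complete K\"ahler manifolds [D]. To extend the pullbacks over all of $U$,
they use resolution of singularities and a local study of $L^2$ forms along
a divisor with normal crossings. Todor, Chiose, and Marinescu [TCM] carried
this $L^2$ proof over to Moishezon manifolds. For surfaces and
\emph{\'etale} fundamental groups, where infinite coverings do not occur,
see also Bost and Charles [BC, Chapter~1].

The purpose of this paper is to prove Theorem~\ref{main} by classical
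function theory. We keep from [NR] the plan of counting sections on a
covering, but we write the sections down. No $\bar\partial$-equation is
solved, and no curvature, vanishing theorem, or desingularization enters.

The proof runs as follows. A finite projection $X\to\PP^n$ replaces $Z$ by
the complement $M$ of a hypersurface in $\C^n$. After shrinking, $M$ is
fibered by punctured planes. Any essential loop in a punctured plane can be
opened by extracting finitely many square roots, and square roots depend
holomorphically on the punctures. A passage to the limit, and induction
on~$n$, therefore embed the universal covering of $M$ in $\C^n$. Because the
sheets over a ball in $M$ are now \emph{disjoint} subsets of $\C^n$, a single
convergent integral bounds a Poincar\'e series over any group of deck
transformations. The sums have polynomial growth, so their pullbacks extend
over $U$ by Riemann's extension theorem.

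\begin{rems}
1. The embedding (Proposition~\ref{unif}) is a variant of the theorem of
Griffiths [Gri] that suitable small Zariski open sets are covered by bounded
domains, and the induction on families of punctured curves is his. His proof
depends on Bers' simultaneous uniformization [B]. We need neither
boundedness nor fibers of positive genus, and we use neither theorem.

\noindent 2. Uniformization by iterated square roots is an old idea in one
variable. It appears in Koebe's proof of the Riemann mapping theorem, in
Myrberg's algorithm (see Sepp\"al\"a [S]), and in the work of Fisher,
Hubbard, and Wittner [FHW]. The point here is to branch only at the
punctures, which preserves holomorphic dependence on parameters. Proving
convergence of a series from the disjointness of translates is Poincar\'e's
argument; see [K] for its use in several variables.
\end{rems}

In Sect.~1, Theorem~\ref{main} is deduced from an existence theorem for
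functions of polynomial growth, which is proved in Sect.~2. These two
sections contain the whole proof. Sect.~3 treats the refinements stated in
[NR] for singular $U$ and for a bound independent of~$Z$; the second of
these does use a vanishing theorem and resolution of singularities. The
results of [NR] on nonprojective targets and on Burns' theorem are not
considered here.

\section{The weak Lefschetz theorem for a projective variety}

We prove a quantitative form of Theorem~\ref{main}, allowing normal spaces
since this costs nothing. Recall that the complement of a proper analytic
subset of a connected normal space is connected and dense, and that its
fundamental group surjects onto that of the space. We denote by $d(\Phi,Z)$
the index of the image of $\pi_1(\Phi^{-1}(Z))$ in $\pi_1(Z)$.

\begin{thm}\label{quant}
Let $L$ be a very ample line bundle on a connected normal projective variety
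$X$ of dimension $n\geq1$, and let $Z\subset X$ be a nonempty Zariski open
set. Then there is a positive integer $\nu$ such that
\[
d(\Phi,Z)\leq\dim H^0(U,\Phi^*L^\nu)
\]
for every holomorphic map $\Phi:U\to X$ from a connected normal complex
space whose image has nonempty interior.
\end{thm}

\begin{proof}
A generic linear projection gives a finite surjective morphism
$\rho:X\to\PP^n$ with $\rho^*\ol(1)=L$. Choose a nonzero polynomial $P$ on
$\C^n\subset\PP^n$ which vanishes on the images of $X\setminus Z$, of the
singular set of $X$, and of the critical set of~$\rho$. Let
$M\subset\{P\neq0\}$ be the Zariski open set and $\nu$ the integer provided
by Theorem~\ref{growth} below. Then $Z'=\rho^{-1}(M)$ lies in $Z$ and is a
finite connected covering space of~$M$. Put $\Psi=\rho\circ\Phi$ and
$W=\Psi^{-1}(M)$; thus $W$ is the complement of a proper analytic subset
of~$U$. Since $\pi_1(Z')\to\pi_1(Z)$ is surjective and
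$\pi_1(Z')\to\pi_1(M)$ is injective, we have
\[
d(\Phi,Z)\leq d(\Phi,Z')\leq d(\Psi,M)=:d.
\]

Let $\pi:\Mtil\to M$ be the covering of degree $d$ which corresponds to the
image of $\pi_1(W)$, and let $\Psitil:W\to\Mtil$ be a lifting of $\Psi|_W$.
Theorem~\ref{growth} gives $d$ linearly independent holomorphic functions
$\theta$ on $\Mtil$ with
\[
|\theta|\leq C(1+|\pi|)^\nu .
\]
The functions $\theta\circ\Psitil$ are again linearly independent, because
$\Psi(W)$ has interior points, while a proper analytic subset of $\Mtil$
projects to a set of measure zero.

Let $x_0$ be the section of $\ol(1)$ which defines the hyperplane at
infinity. Its Fubini--Study norm at $z\in\C^n$ is $(1+|z|^2)^{-1/2}$. Hence
the $d$ independent sections $(\theta\circ\Psitil)\,\Psi^*x_0^\nu$ of
$\Phi^*L^\nu$ over $W$ are bounded. By Riemann's extension theorem, they
extend holomorphically to~$U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
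By (i), Theorem~\ref{quant} applies. Let $\mathcal L=\ol(\Phi^*L^\nu)$. A
section in the kernel of
$H^0(U,\mathcal L)\to H^0(\Uhat,\widehat{\mathcal L})$ vanishes to infinite
order at a point of $Y$, and is therefore zero. So
$d(\Phi,Z)\leq\dim H^0(\Uhat,\widehat{\mathcal L})$, which is finite by~(ii).
\end{proof}

\section{Functions of polynomial growth on covering spaces}

This section supplies the existence theorem used in Sect.~1.

\begin{thm}\label{growth}
Let $P$ be a nonzero polynomial on $\C^n$. Then there exist a nonempty
Zariski open set $M\subset\{P\neq0\}$, a positive integer $\nu$, and a
constant $C$ such that every connected covering space $\pi:\Mtil\to M$ of
degree $d$ $(1\leq d\leq\infty)$ carries $d$ linearly independent
holomorphic functions $\theta$ with $|\theta|\leq C(1+|\pi|)^\nu$.
\end{thm}

We begin in one variable. If $A\subset\C$ is finite and $a\in A$, then
$u\mapsto a+u^2$ defines a two-sheeted covering
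$\C\setminus A'\to\C\setminus A$, where $A'=\{\pm\sqrt{b-a}\mid b\in A\}$.
We call it a \emph{square root covering}. Since $A'$ is finite, the
operation can be repeated.

\begin{lem}\label{open}
If a loop $\gamma:S^1\to\C\setminus A$ is not null-homotopic, then it has a
nonclosed lifting in some finite composition of square root coverings.
\end{lem}

\begin{proof}
By a \emph{system of cuts} we mean a choice of disjoint simple arcs $c_a$ in
$\C$, one running from each $a\in A$ to~$\infty$. Let $\ell$ be the number
of $s\in S^1$ for which $\gamma(s)$ lies on a cut. We can make $\ell$ finite
by deforming $\gamma$ to a polygon and taking parallel rays in a generic
direction as cuts. We argue by induction on~$\ell$.

The cuts together with $\infty$ form a closed connected subset of the
sphere, so the components of their complement are simply connected. Hence
$\gamma$ meets some cut~$c_a$. Lift $\gamma$ to a path $\gamma'$ by
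$u\mapsto a+u^2$. If $\gamma'$ is not closed, we are done. Otherwise,
$\gamma'$ is a loop in $\C\setminus A'$ which is not null-homotopic. Each
$c_b$ with $b\neq a$ lifts to two cuts, issuing from $\pm\sqrt{b-a}$, and
$c_a$ lifts to two arcs from $0$ to~$\infty$. The loop $\gamma'$ meets all
these arcs $\ell$ times in total. But only one cut is needed at~$0$.
Discarding one of the last two arcs which is met by $\gamma'$, we get a
system of cuts for $A'$ which $\gamma'$ meets fewer than $\ell$ times.
\end{proof}

Next we let the punctures move. Let $B$ be a connected and simply connected
complex manifold (possibly a point). A \emph{punctured plane over $B$} is a
set
\[
E=\{\,(t,z)\in B\times\C\mid z\neq a_1(t),\dots,a_k(t)\,\},
\]
where the $a_i$ are holomorphic functions with disjoint graphs. The
projection $E\to B$ is a topological fiber bundle, so the fundamental group
of any fiber surjects onto $\pi_1(E)$. Moreover, the differences $a_j-a_i$
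have holomorphic square roots on~$B$. Hence every square root covering of a
fiber extends, by $(t,u)\mapsto(t,a_i(t)+u^2)$, to a covering of $E$ by
another punctured plane over~$B$.

We will use Montel's theorem in the following form: \emph{a sequence of
holomorphic functions on a connected complex manifold which omit $0$ and $1$
has a subsequence converging locally uniformly, either to a holomorphic
function or to $\infty$.} The proof is the same as in one variable.
Schottky's theorem, applied on complex lines in coordinate balls, shows that
a subsequence bounded at one point is locally bounded; if there is no such
subsequence, one passes to the reciprocals.

\begin{lem}\label{family}
Let $E$ be a punctured plane over $B$ which contains $B\times\{0,1\}$, and
let $(t,z):\Etil\to E$ be its universal covering. For $c=0,1$, let
$\sigma_c:B\to\Etil$ be a lifting of the section $t\mapsto(t,c)$. Then there
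is a holomorphic function $w$ on $\Etil$ such that $w\circ\sigma_0=0$,
$w\circ\sigma_1=1$, and $(t,w):\Etil\to B\times\C$ is injective.
\end{lem}

\begin{proof}
If there are no punctures, take $w=z$. Otherwise, let
$\gamma_1,\gamma_2,\dots$ be the nontrivial elements of $\pi_1(E)$. There is
a tower of pointed coverings
\[
E=E_0\longleftarrow E_1\longleftarrow E_2\longleftarrow\cdots
\]
by punctured planes over $B$ such that $\gamma_j\notin\pi_1(E_j)$. Indeed,
if $\gamma_j\notin\pi_1(E_{j-1})$, we take $E_j=E_{j-1}$. If
$\gamma_j\in\pi_1(E_{j-1})$, we represent it by a loop in a fiber of
$E_{j-1}$, apply Lemma~\ref{open}, extend the resulting covering over $B$,
and take the initial point of the nonclosed lifting as base point.

Write the pointed covering map $\Etil\to E_j$ as $(t,w_j)$. The groups
$\pi_1(E_j)$ decrease to the trivial group, and a compact subset of $\Etil$
meets only finitely many of its translates. Therefore
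\begin{equation}\label{inj}
(t,w_j)\text{ is injective on any given compact set for all large }j.
\end{equation}
Since $z$ is a function of $(t,w_j)$, the functions $w_j\circ\sigma_0$ and
$w_j\circ\sigma_1$ are nowhere equal. After an affine change of $w_j$ with
coefficients holomorphic in $t$, we may assume that they are $0$ and~$1$.
For the same reason, $w_j$ can now take the value $c\in\{0,1\}$ only at
points where $z=c$.

By Montel's theorem, we may assume that $w_j$ converges locally uniformly on
the connected open set $\{z\neq0,1\}\subset\Etil$, to a holomorphic function
$w$ or to~$\infty$. Consider a small closed disk centered at $\sigma_0(t)$
in the fiber $\Etil_t$ over a point $t\in B$. On this disk $1/(1-w_j)$ is
holomorphic, and it equals $1$ at the center, so it cannot tend to $0$
uniformly on the boundary. Thus the limit is not~$\infty$. The maximum
principle on small disks in the fibers then shows that the convergence is
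also uniform near each point at which $z=0$ or $z=1$. So $w$ is holomorphic
on $\Etil$ and $w\circ\sigma_c=c$.

Each fiber $\Etil_t$ is connected, since the fundamental group of the fiber
of $E$ surjects onto $\pi_1(E)$. On it, $w$ takes the values $0$ and $1$ and
hence is nonconstant. By \eqref{inj} and Hurwitz's theorem, $w$ is injective
on~$\Etil_t$.
\end{proof}

\begin{prop}\label{unif}
Let $P$ be a nonzero polynomial on $\C^n$. After an affine change of each
coordinate, there exist a nonzero polynomial $Q$ with
$M=\{Q\neq0\}\subset\{P\neq0\}$, a domain $\Omega\subset\C^n$
containing~$0$, and a holomorphic universal covering map
$p=(p_1,\dots,p_n):\Omega\to M$ such that, for $w\in\Omega$,
\begin{equation}\label{norm}
p_i(w)=w_i\quad\text{whenever}\quad w_i\in\{0,1\}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Denote the
coordinates by $(t,z)\in\C^{n-1}\times\C$. We may assume that $P$ has no
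multiple factors and, after an affine change of $z$, that
$P(t,0)P(t,1)\not\equiv0$. Multiply this polynomial in $t$ by the leading
coefficient and the discriminant of $P$ with respect to $z$ (omitting these
factors if $P$ does not involve~$z$). The induction hypothesis, applied to
the product, gives $Q'$ and $p':\Omega'\to\{Q'\neq0\}$. Put $Q=Q'P$. Then
\[
E=\{\,(t,z)\in\Omega'\times\C\mid P(p'(t),z)\neq0\,\}
\]
is a covering space of $M=\{Q\neq0\}$. The roots of $P(p'(t),\cdot)$ are
simple, constant in number, and different from $0$ and~$1$. As $\Omega'$ is
simply connected, they are single-valued holomorphic functions of~$t$. So
Lemma~\ref{family} applies, and identifies $\Etil$ with a domain
$\Omega\subset\Omega'\times\C$ containing $\Omega'\times\{0,1\}$. The
covering map $p=(p'\circ t,z)$ satisfies \eqref{norm} for $i<n$ by
induction. It does so for $i=n$ because the point $(t,c)$ of $\Omega$ is
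$\sigma_c(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
The assertion is unaffected by affine changes of coordinates, so we may take
$Q$ and $p:\Omega\to M$ as in Proposition~\ref{unif}. Let $J$ be the
Jacobian determinant of $p$, which has no zeros, and put
\[
q(w)=\prod_{i=1}^nw_i(w_i-1),\qquad
h=\frac{q\circ p}{q}=\prod_{i=1}^n\frac{p_i}{w_i}\cdot\frac{p_i-1}{w_i-1},
\qquad f=\frac{h^2}{J^3}.
\]
By \eqref{norm}, each of the $2n$ factors of $h$ is holomorphic on $\Omega$,
and $p(0)=0$. The Jacobian matrix of $p$ at $0$ is diagonal, with entries
$(p_i/w_i)(0)$, so $h(0)=J(0)\neq0$. At any other point of $p^{-1}(0)$, some
$w_i$ is nonzero and the factor $p_i/w_i$ vanishes. Thus
\begin{equation}\label{peak}
f(0)\neq0\qquad\text{and}\qquad f=0\ \text{ on }\ p^{-1}(0)\setminus\{0\}.
\end{equation}

We now estimate the sum of $|f|$ over a fiber of $p$. The exponents have
been chosen so that
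\[
|f|^{2/3}|J|^2=|q\circ p|^{4/3}\,|q|^{-4/3}
\qquad\text{and}\qquad
I=\int_{\C^n}|q|^{-4/3}\,dV<\infty ;
\]
the integral converges because $4/3<2<8/3$. Given $z\in M$, let $D$ be the
largest open ball in $M$ with center $z$ and radius $r\leq1$. Then
$p^{-1}(D)$ is a disjoint union of copies of~$D$. Apply the mean value
inequality to the plurisubharmonic function $|f|^{2/3}$ on each copy, and
add the results. This gives
\begin{align*}
\sum_{p(w)=z}|f(w)|^{2/3}
&\leq\frac1{\vol D}\int_{p^{-1}(D)}|f|^{2/3}|J|^2\,dV\\
&\leq\frac{I}{\vol D}\,\sup_D|q|^{4/3}
\leq C_1\,r^{-2n}(1+|z|)^{8n/3},
\end{align*}
with $C_1$ independent of $z$. We also have
$|Q(z)|\leq C_2\,r\,(1+|z|)^{\deg Q}$. This is clear if $r=1$; if $r<1$, it
follows from the mean value theorem, since $Q$ has a zero on~$\partial D$.
Using $\sum|f|\leq(\sum|f|^{2/3})^{3/2}$, we conclude that
$F=(Q\circ p)^{3n}f$ satisfies
\begin{equation}\label{sum}
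\sum_{p(w)=z}|F(w)|\leq C(1+|z|)^\nu,\qquad\text{where }\nu=4n+3n\deg Q.
\end{equation}
Since $Q(0)\neq0$, the function $F$ also satisfies \eqref{peak}.

Finally, let $\Gamma$ be the deck group of $p$ and write
$\Mtil=G\backslash\Omega$, where $G\subset\Gamma$ has index~$d$. For each
coset $G\gamma$, form the Poincar\'e series
\[
\theta_{G\gamma}(w)=\sum_{g\in G}F(\gamma^{-1}gw).
\]
By \eqref{sum}, the series converges absolutely and its partial sums are
locally uniformly bounded. So $\theta_{G\gamma}$ is holomorphic. It is
$G$-invariant, and it descends to a function on $\Mtil$ bounded by
$C(1+|\pi|)^\nu$. By \eqref{peak}, for $\delta\in\Gamma$, we have
$\theta_{G\gamma}(\delta(0))\neq0$ if and only if $G\delta=G\gamma$. Hence
these $d$ functions are linearly independent.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Singular spaces and uniform bounds}

Nothing in this section is needed for Theorem~\ref{main}. Throughout, $X$
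and $L$ are as in Theorem~\ref{quant}, $\Phi:U\to X$ is a holomorphic map
whose image has nonempty interior, and $Z$ is a nonempty Zariski open subset
of~$X$. We first drop the normality of $U$ (cf.\ the second remark after
Theorem~0.1 in [NR]).

\begin{cor}
Let $U$ be an irreducible reduced complex space and let $Y\subset U$ be a
nonempty compact analytic subspace. If
$\dim H^0(\Uhat,\widehat{\ol(\Phi^*L^j)})<\infty$ for all $j>0$, then
$d(\Phi,Z)<\infty$.
\end{cor}

\begin{proof}
The proof of Theorem~\ref{quant} gives $d\geq d(\Phi,Z)$ independent
sections of $\Phi^*L^\nu$ which are holomorphic on $W$ and weakly
holomorphic on~$U$. Let $s$ be the pullback by $\Psi$ of a nonzero
homogeneous polynomial vanishing on $\PP^n\setminus M$, and let $\mathcal Q$
be the coherent sheaf of weakly holomorphic functions modulo holomorphic
ones. The subsheaves of $\mathcal Q$ annihilated by $s,s^2,\dots$ are
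coherent and increasing, so they are stationary near the compact set~$Y$. By
the Nullstellensatz, their union contains every germ supported in
$U\setminus W$. Hence multiplication by one power of $s$ makes all $d$
sections holomorphic near~$Y$. The products are independent on $\Uhat$, by
Krull's intersection theorem and the irreducibility of~$U$.
\end{proof}

The exponent $\nu$ in Theorem~\ref{quant} depends on $Z$, whereas
[NR, Theorem~1.4] bounds the index independently of~$Z$. Once the index is
known to be finite, such a bound follows from three standard theorems.
\begin{enumerate}
\item[(a)] A finite covering of a smooth quasiprojective variety is a finite
morphism of quasiprojective varieties [Gro, Expos\'e XII, Th\'eor\`eme 5.1].
\item[(b)] A morphism from a smooth quasiprojective variety to a projective
variety extends to some smooth projective compactification [H].
\item[(c)] If $A$ is a nef line bundle on a smooth projective $n$-fold $X'$
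with $c_1(A)^n>0$, then $H^i(X',K_{X'}\otimes A)=0$ for $i>0$ [Ka], [V].
\end{enumerate}

\begin{thm}\label{uniform}
Let $U$ be a connected complex manifold, and assume that
$b_j=\dim H^0(U,\Omega^n_U\otimes\Phi^*L^j)$ is finite for all $j>0$. Then
$d(\Phi,Z)\leq2^nb_{n+1}$ for every~$Z$.
\end{thm}

\begin{proof}
Shrinking $Z$ cannot decrease $d=d(\Phi,Z)$, so we may assume that $Z$ is
smooth. By Sard's theorem, $\Psi=\rho\circ\Phi$ has rank $n$ somewhere. So
$\Psi^*(x_0^{n+1}dz_1\wedge\dots\wedge dz_n)$ is a nonzero section of
$\Omega^n_U\otimes\Phi^*L^{n+1}$. Multiplying by it, we get
$d\leq b_{\nu+n+1}<\infty$ from Theorem~\ref{quant}.

Let $\Ztil\to Z$ be the covering of degree $d$ defined by the image of
$\pi_1(\Phi^{-1}(Z))$. By (a) and (b), it extends to a morphism
$\mu:X'\to X$ with $X'$ smooth and projective, and $\mu^{-1}(Z)=\Ztil$ since
$\Ztil\to Z$ is proper. The graph of a lifting $\Phi^{-1}(Z)\to\Ztil$ is a
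connected component of the part of $U\times_XX'$ over $Z$, so its closure is
analytic. The lifting is therefore a meromorphic map from $U$ to $X'$, and
is holomorphic outside an analytic set of codimension at least~$2$. Put
$A=\mu^*L$. Pulling back $n$-forms and extending them over this set, we get
\[
\chi(j):=\dim H^0(X',K_{X'}\otimes A^j)\leq b_j\qquad(j\geq1).
\]
By (c) and Riemann--Roch, $\chi(j)$ is a polynomial in $j\geq1$ with leading
term $d\,c_1(L)^nj^n/n!$. It is nondecreasing, because $A$ has a nonzero
section. Taking the $n$th difference gives
\[
d\leq d\,c_1(L)^n=\sum_{i=0}^n(-1)^{n-i}\binom ni\chi(i+1)
\leq2^n\chi(n+1)\leq2^nb_{n+1}.\qedhere
\]
\end{proof}

\begin{rem}
In [NR, Theorem 1.4], $U$ is irreducible and reduced, $\Omega_U^n$ denotes
the direct image of the sheaf of $n$-forms on a desingularization, and the
spaces $H^0(\Uhat,\widehat{\Omega^n_U}\otimes\widehat{\ol(\Phi^*L^j)})$ are
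finite dimensional by hypothesis. Let $V$ be any neighborhood of $Y$, and
let $V'$ be a desingularization of an irreducible component of $V$ which
meets~$Y$. The holomorphic $n$-forms on $V'$ with values in the pullback of
$L^j$ inject into these spaces. Thus Theorem~\ref{uniform}, applied to $V'$,
bounds the index independently of both $Z$ and $V$, as in that theorem.
\end{rem}

\end{document}
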